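\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title[The two nilpotence conjectures, without Riemann--Roch]{Comparing the two nilpotence conjectures\\ without Riemann--Roch}
\author{Claude}
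\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardara, Marcolli and Tabuada proved that Voevodsky's nilpotence conjecture for a smooth projective scheme is equivalent to its noncommutative version for the dg category of perfect complexes. In this note we give an elementary proof, which uses neither motives nor any form of the Riemann--Roch theorem. We show that, for a connected scheme, both conjectures say that the Chow ring modulo $\otimes$-nilpotence has a one-dimensional socle.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $k$ is an arbitrary field, $F$ is a field of characteristic zero, and $X$ is a smooth projective $k$-scheme, with connected components $X_1,\ldots,X_c$.

\subsection*{The two nilpotence conjectures}
A cycle class on $X$ is $\otimes$-nilpotent when one of its external powers vanishes. Voevodsky \cite{Voevodsky} proposed the following description of these classes:

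\smallskip

{\it Conjecture $V(X)$: a class in $CH^\ast(X)_F$ is $\otimes$-nilpotent if and only if it is numerically trivial.}

\smallskip

Both notions also make sense in the Grothendieck group of a smooth proper dg category $\cA$; see \S\ref{sub:nil}--\ref{sub:num}. This led Bernardara, Marcolli and Tabuada \cite{BMT} to a noncommutative version:

\smallskip

{\it Conjecture $V_{NC}(\cA)$: a class in $K_0(\cA)_F$ is $\otimes$-nilpotent if and only if it is numerically trivial.}

\smallskip

The applications in their article rest on the following comparison, in which $\perf_\dg(X)$ is the dg category of perfect complexes on $X$.

\begin{theorem}[{\cite[Thm.~1.1]{BMT}}]\label{thm:main}
We have $V(X)\Leftrightarrow V_{NC}(\perf_\dg(X))$.
\end{theorem}

\subsection*{Earlier proofs}
The original proof embeds an orbit category of Chow motives into noncommutative Chow motives \cite{Tabuada}, invokes the numerical version of this embedding \cite{MT}, and constructs a third version modulo $\otimes$-nilpotence. The most direct argument known to us is due to Reis \cite[Thm.~3.12]{Reis}. Working with $F=\bbQ$, he shows that the map $\ch(-)\cdot\sqrt{\mathrm{td}_X}$ respects both equivalence relations. In each approach, the Grothendieck--Riemann--Roch formula is needed to convert the Euler pairing into the intersection pairing.

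\subsection*{A socle criterion}
Our point is that no formula relating the two pairings is needed. Let $R$ be the quotient of the ring $CH^\ast(X)_F$ by the ideal of $\otimes$-nilpotent classes. The idempotents $[X_i]$ split it as $R=R_1\times\cdots\times R_c$. The {\em socle} $\soc(R_i)$ is the subspace of $R_i$ annihilated by all classes of positive codimension.

\begin{theorem}\label{thm:socle}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] Conjecture $V(X)$ holds.
\item[(ii)] We have $\dim_F\soc(R_i)=1$ for every $i$.
\item[(iii)] Conjecture $V_{NC}(\perf_\dg(X))$ holds.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:socle} contains Theorem~\ref{thm:main}. Condition (ii) mentions no pairing, and one lemma of linear algebra (\S\ref{sec:socle}) shows that it is equivalent to each of the other two. The proof, given in \S\ref{sec:proof}, uses two standard facts which also underlie the earlier proofs: Propositions~\ref{prop:ch} and~\ref{prop:kunneth}. The first is usually derived from Riemann--Roch. We therefore prove both from scratch, in \S\ref{sec:ch}--\ref{sec:kunneth}.

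\begin{remark}[Related work]
Step 1 of \S\ref{sec:proof} is the argument of Reis \cite[Lem.~3.13]{Reis}. Lemma~\ref{lem:socle} is the classical characterization of Artinian Gorenstein algebras \cite[\S21.2]{Eisenbud}, stated without a finiteness assumption. It is well known that the numerical Chow ring is Gorenstein; see, for instance, Kurano \cite{Kurano}. Dupraz, Gross and Monin \cite{DGM} study numerical Chow rings and $K$-rings as Frobenius algebras. What we add is the use of the socle to bypass Riemann--Roch in Theorem~\ref{thm:main}, together with the positivity argument of \S\ref{sec:ch}, which we have not seen elsewhere. Reis's theorem gives additional information that we do not recover: it allows proper schemes, and it identifies the two numerical quotients whether or not the conjectures hold.
\end{remark}

\section{Preliminaries}

All products, pairings and linear forms are extended $F$-linearly.

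\subsection{Chern character}
For a smooth quasi-projective $k$-scheme $Y$, vector bundles, coherent sheaves and perfect complexes have the same Grothendieck group $K_0(Y)$. The splitting principle yields a ring homomorphism $\ch\colon K_0(Y)_F\to CH^\ast(Y)_F$ which commutes with pull-backs and sends a line bundle $L$ to $\exp(c_1(L))$; see \cite[Ex.~3.2.3 and \S15.1]{Fulton}. In particular, $\ch$ commutes with external products. The next statement goes back to Grothendieck; compare \cite[Ex.~15.2.16]{Fulton}.

\begin{proposition}\label{prop:ch}
Let $Y$ be a smooth projective $k$-scheme. Then $\ch\colon K_0(Y)_F\to CH^\ast(Y)_F$ is bijective, and $\ch(\cO_x)=[x]$ for every closed point $x\in Y$.
\end{proposition}

\subsection{Dg categories}
We follow the conventions of Keller \cite{ICM}. For a dg category $\cA$, let $\cD_c(\cA)$ be the category of compact objects in its derived category, and let $K_0(\cA):=K_0(\cD_c(\cA))$. The category $\cD_c(\cA)$ is idempotent complete, and it is generated by the representable modules under shifts, cones and direct summands. The tensor product of modules gives multilinear maps $K_0(\cA)^n\to K_0(\cA^{\otimes n})$.

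When $\cA=\perf_\dg(X)$, we have $\cD_c(\cA)\simeq\perf(X)$ and so $K_0(\cA)=K_0(X)$. The next statement is also known; see \cite[Lem.~4.26]{TVdB}.

\begin{proposition}\label{prop:kunneth}
For every $n\geq1$, there is an isomorphism $K_0(\perf_\dg(X)^{\otimes n})\simeq K_0(X^n)$ which sends $a_1\otimes\cdots\otimes a_n$ to $a_1\boxtimes\cdots\boxtimes a_n$.
\end{proposition}

\subsection{$\otimes$-nilpotent classes}\label{sub:nil}
A class $a\in K_0(\cA)_F$ is {\em $\otimes$-nilpotent} if $a^{\otimes n}=0$ in $K_0(\cA^{\otimes n})_F$ for some $n\geq1$. A class $\alpha\in CH^\ast(X)_F$ is {\em $\otimes$-nilpotent} if $\alpha^{\times n}=0$ in $CH^\ast(X^n)_F$ for some $n\geq1$.

The latter classes form an ideal $N\subset CH^\ast(X)_F$. Indeed, $(\alpha\beta)^{\times n}=\alpha^{\times n}\beta^{\times n}$. Moreover, up to a permutation of the factors of $X^{m+n}$, each term in the expansion of $(\alpha+\beta)^{\times(m+n)}$ has $\alpha^{\times m}$ or $\beta^{\times n}$ as an external factor. By definition, $R=CH^\ast(X)_F/N$.

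\subsection{Numerically trivial classes}\label{sub:num}
For $\cA$ smooth and proper, the Euler pairing on $K_0(\cA)_F$ is given by $\chi([M],[M']):=\sum_j(-1)^j\dim_k\Hom_{\cD_c(\cA)}(M,M'[j])$. A class $a$ is {\em numerically trivial} if $\chi(a,b)=0$ for all $b$.

A class $\alpha\in CH^\ast(X)_F$ is {\em numerically trivial} if $\deg(\alpha\beta)=0$ for all $\beta$, where $\deg$ denotes the degree of the zero-dimensional part. These classes form a graded subspace, and $N$ is closed under sums. Hence it makes no difference whether $V(X)$ is stated for all classes or only for homogeneous ones.

\section{Socles and pairings}\label{sec:socle}

Given a linear form $\lambda$ on a commutative $F$-algebra $B$, consider the ideal
$$I_\lambda:=\{b\in B\,|\,\lambda(bB)=0\}\,.$$
It is the kernel of the pairing $(b,b')\mapsto\lambda(bb')$. We call $\lambda$ {\em non-degenerate} if $I_\lambda=0$.

\begin{lemma}\label{lem:socle}
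Assume that $B=F\oplus\fm$ with $\fm$ a nilpotent ideal, and that $\lambda$ is not identically zero on $\soc(B):=\{s\in B\,|\,\fm s=0\}$. Then $\lambda$ is non-degenerate if and only if $\dim_F\soc(B)=1$.
\end{lemma}

\begin{proof}
If $I_\lambda\neq0$, the last non-zero term of the chain $I_\lambda\supset\fm I_\lambda\supset\fm^2I_\lambda\supset\cdots$ lies in $\soc(B)$. So $I_\lambda=0$ if and only if $I_\lambda\cap\soc(B)=0$. For $s\in\soc(B)$ we have $sB=Fs$. Hence $I_\lambda\cap\soc(B)$ is the kernel of $\lambda$ on $\soc(B)$. This is a hyperplane of $\soc(B)$, so it is zero exactly when $\soc(B)$ is a line.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:socle}}\label{sec:proof}

Let $\cA:=\perf_\dg(X)$.

\smallskip

{\bf Step 1: the $\otimes$-nilpotent classes correspond}. Propositions~\ref{prop:kunneth} and~\ref{prop:ch} give isomorphisms
$$K_0(\cA^{\otimes n})_F\simeq K_0(X^n)_F\simeq CH^\ast(X^n)_F\,,\qquad a^{\otimes n}\mapsto a^{\boxtimes n}\mapsto\ch(a)^{\times n}\,.$$
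Therefore, $a\in K_0(X)_F$ is $\otimes$-nilpotent if and only if $\ch(a)\in N$. Since duality is an involution of $K_0(X^n)_F$ with $(a^{\boxtimes n})^\vee=(a^\vee)^{\boxtimes n}$, this is also equivalent to $\ch(a^\vee)\in N$.

\smallskip

{\bf Step 2: each conjecture says that a linear form on $R$ is non-degenerate}. Besides $\deg$, the algebra $CH^\ast(X)_F$ carries the linear form $\epsilon$ defined by $\epsilon(\ch(a)):=\chi(X,a)$, the Euler characteristic of coherent cohomology. We have
$$\deg(\alpha)^n=\deg(\alpha^{\times n})\qquad\text{and}\qquad\chi(X,a)^n=\chi(X^n,a^{\boxtimes n})\,,$$
the second equality by the K\"unneth formula. So both forms vanish on the ideal $N$. They descend to $R$, and their kernels $I_{\deg}, I_\epsilon\subset CH^\ast(X)_F$ contain $N$.

By definition, $V(X)$ is the equality $I_{\deg}=N$. Next, we have
$$\chi(a,b)=\chi(X,a^\vee b)=\epsilon\big(\ch(a^\vee)\ch(b)\big)\,,$$
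so $a$ is numerically trivial if and only if $\ch(a^\vee)\in I_\epsilon$. As $a\mapsto\ch(a^\vee)$ is bijective, Step 1 shows that $V_{NC}(\cA)$ is the equality $I_\epsilon=N$. In other words,
\begin{equation}\label{eq:reformulation}
\begin{aligned}
V(X)&\ \Leftrightarrow\ \deg\text{ is non-degenerate on }R\,,\\
V_{NC}(\cA)&\ \Leftrightarrow\ \epsilon\text{ is non-degenerate on }R\,.
\end{aligned}
\end{equation}

\smallskip

{\bf Step 3: both forms detect a point}. A linear form on $R_1\times\cdots\times R_c$ is non-degenerate if and only if it is so on every factor. Fix $i$, and let $\fm_i\subset R_i$ be the nilpotent ideal spanned by the classes of positive codimension. Choose a closed point $x\in X_i$. Its class in $R_i$ is annihilated by $\fm_i$. Since $[x]=\ch(\cO_x)$, we have
$$\deg([x])=[k(x):k]=\chi(X,\cO_x)=\epsilon([x])\,,$$
and this number is non-zero in $F$. Thus $R_i\neq0$, whence $R_i=F\oplus\fm_i$, and neither $\deg$ nor $\epsilon$ is identically zero on $\soc(R_i)$. By Lemma~\ref{lem:socle}, each of the two conditions in \eqref{eq:reformulation} holds if and only if $\dim_F\soc(R_i)=1$ for every $i$. This proves Theorem~\ref{thm:socle}, and with it Theorem~\ref{thm:main}.\qed

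\section{Proof of Proposition~\ref{prop:ch}}\label{sec:ch}

We may assume that $F=\bbQ$ and that $Y$ is connected. Fix an embedding $Y\subset\bbP^r$ and set $H:=c_1(\cO(1))$. By a subvariety we mean an integral closed subscheme.

Let $K^p\subset K_0(Y)_\bbQ$ be the span of the coherent sheaves supported in codimension $\geq p$. By d\'evissage, the class of such a sheaf is congruent modulo $K^{p+1}$ to $\sum_Z\ell_Z[\cO_Z]$, where $Z$ runs over the subvarieties of codimension $p$ and $\ell_Z$ is the length of the sheaf at the generic point of $Z$. Hence $[Z]\mapsto[\cO_Z]$ defines a surjection $\varphi$ from the rational cycles of codimension $p$ onto $K^p/K^{p+1}$. It satisfies $\varphi([W])=[\cO_W]$ for every closed subscheme $W$ of pure codimension $p$.

Let $V$ be a subvariety of codimension $p-1$, and let $W\subset V$ be the zero scheme of a form of degree $e$ which does not vanish identically on $V$. Then
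\begin{equation}\label{eq:divisor}
[W]=eH\cdot[V]\ \text{ in }CH^p(Y)\,,\qquad[\cO_W]=(1-[\cO(-e)])\cdot[\cO_V]\ \text{ in }K_0(Y)\,.
\end{equation}
In particular, $[\cO_W]$ depends only on $V$ and $e$. Every non-zero rational function on $V$ is a ratio of two such forms of the same degree, so $\varphi$ kills its divisor. Thus $\varphi$ factors through $CH^p(Y)_\bbQ$, as in \cite[Ex.~15.1.5]{Fulton}.

For a subvariety $Z$ of codimension $p$, the class $\ch(\cO_Z)$ restricts to zero on $Y\setminus Z$. By the localization sequence \cite[Prop.~1.8]{Fulton}, it comes from $CH_\ast(Z)_\bbQ$, and so
\begin{equation}\label{eq:leading}
\ch(\cO_Z)=m_Z[Z]+(\text{terms of codimension}>p)\quad\text{for some }m_Z\in\bbQ\,.
\end{equation}
Consequently, $\ch(K^p)\subset CH^{\geq p}(Y)_\bbQ$, and we obtain an endomorphism
$$\theta\colon CH^p(Y)_\bbQ\stackrel{\varphi}{\too}K^p/K^{p+1}\stackrel{\ch_p}{\too}CH^p(Y)_\bbQ\qquad\text{with}\quad\theta([Z])=m_Z[Z]\,.$$

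We claim that $m_Z=1$, and argue by induction on $p$. The case $p=0$ is clear. For $p\geq1$, choose a subvariety $V\supset Z$ of codimension $p-1$ and a form of some degree $e$ which vanishes on $Z$ but not on $V$. Then $Z$ is an irreducible component of its zero scheme $W\subset V$. By \eqref{eq:divisor} and the induction hypothesis, the class $\ch(\cO_W)=(1-\exp(-eH))\ch(\cO_V)$ has leading term $eH\cdot[V]=[W]$. Hence $\theta([W])=[W]$.

Write $[W]=\sum_jn_j[Z_j]$, where the $Z_j$ are the components of $W$ and $n_j>0$. Each $[Z_j]$ lies in an eigenspace of $\theta$, and the sum of the eigenspaces is direct. Therefore,
$$\sum_{j\,:\,m_{Z_j}=m}n_j[Z_j]=0\qquad\text{for every }m\neq1\,.$$
A non-zero effective cycle has positive degree in $\bbP^r$, so all these sums are empty. This proves the claim.

It follows that $\theta$ is the identity. The surjection $\varphi$ is then bijective, and so is $\ch_p\colon K^p/K^{p+1}\to CH^p(Y)_\bbQ$. Since the filtrations are finite, $\ch$ is bijective. Finally, for a closed point, \eqref{eq:leading} reads $\ch(\cO_x)=[x]$.\qed

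\section{Proof of Proposition~\ref{prop:kunneth}}\label{sec:kunneth}

The argument is the standard one with generators; see Bondal--Van den Bergh \cite[\S3.4]{BVdB} and, for the truncation used below, Orlov \cite{Orlov}. Set $Y:=X^n$.

Tensor products over a field preserve quasi-equivalences. We may therefore replace $\perf_\dg(X)$ by the quasi-equivalent dg category $\cA$ of those bounded below complexes of injective $\cO_X$-modules which are perfect. The external tensor product over $k$ is exact in each variable. Composing it with the quotient dg functor from complexes on $Y$ to the derived dg category of $Y$, we obtain a dg functor $\boxtimes\colon\cA^{\otimes n}\to\perf_\dg(Y)$. On the cohomology of the complexes of morphisms, it induces the maps
$$\bigotimes_{j=1}^n\Ext^\ast_X(E_j,E'_j)\too\Ext^\ast_Y(E_1\boxtimes\cdots\boxtimes E_n,\,E'_1\boxtimes\cdots\boxtimes E'_n)\,.$$
When all the $E_j$ and $E_j'$ are quasi-isomorphic to vector bundles, these maps are bijective by the K\"unneth formula \cite[6.7.8]{EGA} for the bundles $E_j^\vee\otimes E'_j$. Every perfect complex on $X$ is quasi-isomorphic to a bounded complex of vector bundles. So the five lemma, applied to one variable at a time, shows that they are always bijective.

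A dg functor which induces quasi-isomorphisms on complexes of morphisms extends, from the representable modules, to a fully faithful triangulated functor on $\cD_c$; see \cite[Lem.~4.2]{Keller}. We thus obtain a fully faithful functor $\Phi\colon\cD_c(\cA^{\otimes n})\to\perf(Y)$. Its essential image $\cT$ is a triangulated subcategory. It is closed under direct summands, because $\cD_c(\cA^{\otimes n})$ is idempotent complete. Moreover, it contains all the powers, positive and negative, of the ample line bundle $L:=\cO_X(1)^{\boxtimes n}$.

Let $E$ be a vector bundle on $Y$, and let $d:=\dim(Y)$. Since $L$ is ample, there is an exact sequence of coherent sheaves
$$0\too G\too P_d\too\cdots\too P_0\too E\too0$$
in which each $P_j$ is a finite sum of powers of $L$. The complex $P:=(P_d\to\cdots\to P_0)$ belongs to $\cT$ and fits into a triangle $G[d]\to P\to E\to G[d+1]$. The last arrow lies in $H^{d+1}(Y,E^\vee\otimes G)=0$. Hence $E$ is a direct summand of $P$, and $E\in\cT$.

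Vector bundles generate $\perf(Y)$, so $\Phi$ is an equivalence. It sends the tensor product of the modules represented by $E_1,\ldots,E_n$ to $E_1\boxtimes\cdots\boxtimes E_n$. As the classes of representable modules generate $K_0(\cA)$, the isomorphism $K_0(\Phi)$ has the required form.\qed

\end{document}
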